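\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Ground States with Arbitrarily Many Vortices in Static Magnetic Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Berry phase of the spin field in a static magnetic trap can put a vortex
into the ground state of a Bose condensate. We prove that it can put in
{\em any number}, for any spin $F>0$, without rotation or light. Every
negatively curved disk on a minimal surface is the floor of a static trap,
whose gauge field is $F$ times the Gaussian curvature. For thin clouds,
vortices of charges $q_j>0$ at prescribed points form the ground state of some
such trap if and only if $\sum_j(q_j-\frac12)$ is less than the number of Berry
flux quanta through the disk. Each such pattern is realized, to any accuracy,
by the unique minimizer of the three-dimensional adiabatic Gross-Pitaevskii
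energy. On a helicoid the flux is unlimited, and every finite pattern of
positive charges occurs.
\end{abstract}
\maketitle

The spin of a magnetically trapped atom follows the local field ${\bf B}$.
Ho and Shenoy~\cite{HS} showed that the resulting Berry phase acts on a
condensate as a gauge field. From a Thomas-Fermi calculation they predicted
that a steep enough Ioffe-Pritchard trap has a vortex in its ground state.
Further vortex ground states of this kind were found in Refs.~\cite{ON,BS}.

Later work found the effect to be limited by the size of the spin. Zhang, Jen,
Sun and You~\cite{Zhang} showed that the winding numbers of axially symmetric
ground states in quadrupole and Ioffe-Pritchard traps cannot exceed $2F$.
Ho and Huang~\cite{HH} considered a cloud held on a cylinder by lasers, in a
quadrupole field. Their variational calculation gives no vortices for $F\le4$,
and four to ten for $F=5$ to $8$. The gauge field of an ordinary trap is
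regarded as too weak to nucleate vortices~\cite{BDZ}, and large fluxes have
been sought with light instead~\cite{Lin,Cooper}.

In these magnetic geometries the direction $\hat{\bf B}$ covers the unit sphere
at most once across the cloud. It is not obvious that a static trap can do
better, because one harmonic function has to supply both the gauge field and
the confinement, and Maxwell's equations restrict the latter
severely~\cite{Wing,Sackett,GS}. Here we show that it can do arbitrarily
better, provided the cloud is shaped like a soap film.

Let $D$ be a smooth closed disk, of any shape, cut from an embedded minimal
surface. Suppose that its Gaussian curvature $K=-\kappa^2$ is nowhere zero, and
put
\begin{equation}
b=F\kappa^2,\qquad \nu=\frac1{2\pi}\int_D b\,dS .
\label{nu}
\end{equation}
We call a potential $V$ on $D$ ``confining'' if it is smooth inside a smooth
disk $D_0$ in the interior of $D$, tends to $+\infty$ at the edge of $D_0$, and
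is $+\infty$ outside. A ``pattern'' is a set of distinct interior points
$p_1,\dots,p_m$ of $D$ with integer charges $q_j\ge1$. For every $F>0$ and
every strength $g\ge0$ of the repulsion, we prove the following.

\noindent{\bf I}. For each confining $V$ there is a family of static magnetic
traps, with fields free of sources and zeros, that hold the cloud in a layer of
thickness $\epsilon$ around $D$. As $\epsilon\to0$, their ground states converge
(along subsequences) to those of a two-dimensional condensate on $D$ with
potential $V$ and gauge field $-b$, eq.(\ref{E2}) below.

\noindent{\bf II}. A pattern is the exact set of zeros in $D_0$, with their
winding numbers, of a ground state of this two-dimensional condensate for some
confining $V$ {\em if and only if}
\begin{equation}
\sum_{j=1}^m\Big(q_j-\frac12\Big)<\nu .
\label{crit}
\end{equation}
The positions $p_j$ play no role. In particular, $m$ unit vortices need just
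over $m/2$ flux quanta.

\noindent{\bf III}. For each pattern obeying eq.(\ref{crit}) there is a static
trap, with ${\bf B}$ a finite sum of multipoles, whose three-dimensional ground
state is unique up to a phase and carries this pattern. That is, in a region
containing all but an arbitrarily small fraction of the atoms, the phase winds
by $2\pi q_j$ around an arbitrarily thin tube through $p_j$, and there are no
zeros outside these tubes.

\noindent{\bf IV}. On a helicoid, $\nu$ grows in proportion to the length of
$D$. Hence every pattern occurs, and {\em the number of vortices in the ground
state of a static trap is unbounded at fixed $F$}. There are explicit, evenly
spaced vortex chains of any length that lie in the dense part of the cloud.

We start from the adiabatic energy functional of Ref.~\cite{HS}. Throughout,
``ground state'' means a global minimizer of this functional. The condensate is
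$\sqrt N\,\zeta\Phi$, where $\zeta$ is the normalized spinor with
$\hat{\bf B}\cdot{\bf F}\zeta=F\zeta$. (If the trapped state is antiparallel to
the field, reverse ${\bf B}$.) We measure lengths in a unit $L$, energies in
$\hbar^2/2ML^2$, and fields in a unit $B_o$, and we write the Zeeman energy at
field $B_o$ as $\epsilon^{-4}$. Apart from a constant, the energy per particle
is
\begin{equation}
E[\Phi]=\int d^3x\,\Big\{|(\nabla_3+i{\bf A})\Phi|^2
+\Big[\frac{|{\bf B}|-1}{\epsilon^4}+\frac F2|\nabla_3\hat{\bf B}|^2\Big]|\Phi|^2
+\frac{\epsilon g}2|\Phi|^4\Big\},
\label{E3}
\end{equation}
with $\int|\Phi|^2=1$ and ${\bf A}=-i\zeta^\dagger\nabla_3\zeta$. Here
$g=8\pi Na/\epsilon L$ compares the scattering length $a$ with the thickness
$\epsilon L$ of the cloud. It is held fixed as $\epsilon\to0$. The field will
have no zeros in the trap, and $\zeta$ will be smooth. A vortex of $\Phi$ is
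therefore a true one, on which all spin components vanish.

We label points near $D$ by $x\in D$ and the distance $s$ along the unit normal
${\bf n}$. From now on $\nabla$ and $\Delta$ act along $D$. A magnetic trap has
finite depth and needs a cutoff. We take the region
${\cal T}=\{x\in D,\ |s|\le\delta\}$, with $\Phi=0$ on its boundary, where
$\delta$ is small but independent of $\epsilon$. The confinement does not come
from this wall, for the barrier in front of it will diverge as $\epsilon\to0$.

Our field is ${\bf B}=\nabla_3\varphi[f]$, where $\varphi[f]$ is the harmonic
function with $\varphi=0$ and $\partial_s\varphi=f$ on the surface, and
\begin{equation}
f=1-\epsilon^2\kappa+\epsilon^4w .
\label{f}
\end{equation}
The second term will cancel the transverse zero-point energy. The third, with
$w$ a polynomial in the Cartesian coordinates, will supply $V$. Minimal surfaces
are analytic, so $\varphi[f]$ exists near $D$ by the Cauchy-Kovalevskaya theorem.
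Since the equation is linear, the neighborhood can be taken to be the same for
all polynomials $w$~\cite{John}. By the Weierstrass theorem we may choose $w$
so that
\begin{equation}
\Big|\,w+(F-1)\kappa^2+\tfrac18|\nabla\ln\kappa|^2-\min(V,\Lambda)\Big|
\le1/\Lambda\quad\hbox{on }D .
\label{w}
\end{equation}
We let $\Lambda\to\infty$ as $\epsilon\to0$, so slowly that the derivatives of
$\varphi[w]$ up to fourth order are at most $1/\epsilon$ in ${\cal T}$. The
two-dimensional functional of Statement {\bf I} is
\begin{equation}
{\cal E}[\psi]=\int_{D_0}dS\,\Big\{|(\nabla+i{\bf A})\psi|^2+V|\psi|^2
+\frac{g_2}2|\psi|^4\Big\},\qquad g_2=g\sqrt{\frac{\kappa}{2\pi}},
\label{E2}
\end{equation}
for normalized $\psi\in H^1_0(D_0)$. In it ${\bf A}$ is the Berry connection of
a spin pointing along ${\bf n}$. The Jacobian of the map ${\bf n}$ is $K$, so the
Mermin-Ho relation~\cite{MH} gives ${\rm curl}\,{\bf A}=FK=-b$.

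To derive eq.(\ref{E2}), we expand the field in $s$. The principal curvatures
are $\pm\kappa$, so the volume element is $J\,dS\,ds$ with $J=1-\kappa^2s^2$.
Laplace's equation reads $\partial_s(J\partial_s\varphi)=-J\Delta_s\varphi$,
where $\Delta_s=\Delta+O(s)$ is the Laplacian of the parallel surface. One
integration gives $J\partial_s\varphi[f]=f-\frac12s^2\Delta f+O(s^3)$. For $f=1$
we obtain $\varphi=s+\frac13\kappa^2s^3+O(s^4)$, and a second integration gives
$J\partial_s\varphi[1]=1-\frac1{12}s^4\Delta\kappa^2+O(s^5)$. The tangential part
of ${\bf B}$ is $O(|s|^3+\epsilon^2|s|)$ and enters $|{\bf B}|$ only through its
square. With $s=\epsilon t$ and $\langle t\rangle=1+|t|$, we find
\begin{equation}
\frac{|{\bf B}|-1}{\epsilon^4}=\frac{\kappa^2t^2-\kappa}{\epsilon^2}+w
+\Big(\kappa^4-\frac{\Delta\kappa^2}{12}\Big)t^4
-\Big(\kappa^3-\frac{\Delta\kappa}2\Big)t^2+O(\epsilon\langle t\rangle^5).
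\label{Bexp}
\end{equation}
This is where minimality is used. A bundle of field lines crossing a minimal
equipotential is widest at the surface, so $|{\bf B}|$ is smallest there. The
same expansion gives
$\frac F2|\nabla_3\hat{\bf B}|^2=F\kappa^2+O(\epsilon\langle t\rangle)$. In the
gauge $A_s=0$, the potential ${\bf A}$ has bounded derivatives and differs from
that of eq.(\ref{E2}) by $O(\epsilon\langle t\rangle)$.

Now put $Z(x,t)=\epsilon^{1/2}\Phi$ and $P=\partial_t+\kappa t$. Integration by
parts gives
\[
\int J\big[|\partial_tZ|^2+(\kappa^2t^2-\kappa)|Z|^2\big]dt
=\int\big[J|PZ|^2-2\epsilon^2\kappa^3t^2|Z|^2\big]dt .
\]
Hence $E={\cal Q}_\epsilon[Z]+\frac g2\int J|Z|^4\,dS\,dt$, where
\begin{align}
{\cal Q}_\epsilon[Z]&=\int J\,dS\,dt\,\Big\{\epsilon^{-2}|PZ|^2
+|(\nabla+i{\bf A})Z|_s^2+R|Z|^2\Big\},\label{Qe}\\
R&=w+F\kappa^2+\Big(\kappa^4-\frac{\Delta\kappa^2}{12}\Big)t^4
-\Big(3\kappa^3-\frac{\Delta\kappa}2\Big)t^2+O(\epsilon\langle t\rangle^5),
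\label{R}
\end{align}
and $|\cdot|_s$ refers to the metric of the parallel surface. The solutions of
$PZ=0$ are $Z=\psi(x)\chi$, with $\chi=(\kappa/\pi)^{1/4}e^{-\kappa t^2/2}$. The
averages of $t^2$ and $t^4$ in $\chi^2$ are $1/(2\kappa)$ and $3/(4\kappa^2)$.
Leaving out the remainder in eq.(\ref{R}), we therefore have
\begin{equation}
\int\big(R\chi^2+|\nabla\chi|^2\big)dt
=w+\big(F-\tfrac34\big)\kappa^2+\tfrac18\Delta\ln\kappa
+\tfrac18|\nabla\ln\kappa|^2 .
\label{avg}
\end{equation}
On a minimal surface $\Delta\ln(-K)=4K$ (Ricci's identity), that is,
$\Delta\ln\kappa=-2\kappa^2$. Thus eq.(\ref{avg}) is the combination fixed in
eq.(\ref{w}). Since also $g\int\chi^4dt=g_2$, the trial state $\psi\chi$, cut off
smoothly at $|s|\sim\delta$, shows that $\limsup\min E\le\min{\cal E}$.

The lower bound needs more care. Thin-layer limits of this kind are familiar for
the linear Schr\"odinger equation~\cite{daCosta,WT}, but to count vortices we
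need uniform convergence of nonlinear minimizers, so we give the argument. Let
$\|\cdot\|$ be the norm of $L^2(dS\,dt)$, and let $c,C$ denote positive constants
independent of $\epsilon$. Expanding $\|PZ\|^2$ gives
\begin{equation}
\|\partial_tZ\|+\|tZ\|\le C(\|PZ\|+\|Z\|).
\label{osc}
\end{equation}
Applying this to $tZ$, and using $|t|\le\delta/\epsilon$, we get
$\|t^2Z\|\le C(\delta\epsilon^{-1}\|PZ\|+\|Z\|)$ for $\epsilon<\delta$. Moreover
$R\ge-C\langle t\rangle^4$. These constants do not grow when $\delta$ is reduced.
For small $\delta$ it follows that
\begin{equation}
{\cal Q}_\epsilon[Z]\ge c\big(\epsilon^{-2}\|PZ\|^2+\|\nabla Z\|^2\big)-C\|Z\|^2 .
\label{coer}
\end{equation}

Consider normalized eigenfunctions $Z$ of ${\cal Q}_\epsilon$ plus a nonnegative
potential, with eigenvalues bounded above. Ground states are of this type, with
potential $g|Z|^2$. Indeed, their eigenvalue $\mu=E+\frac g2\int J|Z|^4$ is
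bounded by the trial state and eq.(\ref{coer}). Multiplying the eigenvalue
equation by $t^{2l}Z^*$, with $l\ge1$, gives
\[
{\cal Q}_\epsilon[t^lZ]\le C\|t^lZ\|^2+\epsilon^{-2}l^2\|t^{l-1}Z\|^2 .
\]
By eqs.(\ref{osc}), (\ref{coer}) and induction on $l$, all the norms $\|t^lZ\|$
and $\|t^l\partial_tZ\|$ are bounded. So is $\|\nabla Z\|$, while
$\|PZ\|=O(\epsilon)$. A subsequence therefore converges to some $\psi\chi$, weakly
in $H^1$, strongly in $L^4$, and strongly in $L^2$ with any weight
$\langle t\rangle^l$. The remainder in $R$ drops out, and the gradient term is
weakly lower semicontinuous. In the potential we may replace $\Lambda$ by a
fixed smaller number, which is sent to infinity at the end. Hence $\psi$
vanishes outside $D_0$, and
\begin{equation}
\liminf{\cal Q}_\epsilon[Z]\ge\int_{D_0}dS\,\big\{|(\nabla+i{\bf A})\psi|^2
+V|\psi|^2\big\}.
\label{liminf}
\end{equation}
If the $Z$ are ground states, then $\psi$ minimizes ${\cal E}$, and both the
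energy and the chemical potential converge.

For ground states the convergence is also uniform on compact subsets of
$D_0\times\mathbb R$. To see this, let $\tilde Z$ be $Z$ times a smooth cutoff in
$x$, supported in $D_0$, and a smooth cutoff in $s$, equal to 1 for
$|s|<\delta/2$. The Gross-Pitaevskii equation and the bounds above give
\begin{equation}
\|(-\Delta+\epsilon^{-2}P^\dagger P)\tilde Z\|\le C+C_0\delta\|\nabla^2\tilde Z\| ,
\label{ell}
\end{equation}
where $\nabla^2$ is the Hessian along $D$. The last term comes from
$\Delta_s-\Delta$, and $C_0$ depends only on $D$. The cubic term is bounded
because $H^1\subset L^6$. The terms involving $\partial_tJ$ or the cutoff in $s$
are bounded by $\|t\partial_tZ\|$ and $\|\langle t\rangle^2Z\|$. On squaring
eq.(\ref{ell}), we meet the cross term
\[
{\rm Re}\langle-\Delta\tilde Z,P^\dagger P\tilde Z\rangle=\|\nabla P\tilde Z\|^2
+{\rm Re}\langle t(2\nabla\kappa\cdot\nabla+\Delta\kappa)\tilde Z,P\tilde Z\rangle .
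\]
Put $X_1=\|\Delta\tilde Z\|$ and $X_2=\epsilon^{-2}\|P^\dagger P\tilde Z\|$.
Integration by parts gives $\|t\nabla\tilde Z\|^2\le\|t^2\tilde Z\|X_1$ and
$\|\nabla^2\tilde Z\|\le X_1+C$. From $PP^\dagger\ge2\kappa$ we get
$\epsilon^{-2}\|P\tilde Z\|\le CX_2$. Therefore
\[
X_1^2+X_2^2\le(C+C_0\delta X_1)^2+C(1+X_1^{1/2})X_2 ,
\]
which bounds $X_1$ and $X_2$ once $C_0\delta<\frac12$. Then
$\partial_t^2\tilde Z=(\kappa^2t^2-\kappa-P^\dagger P)\tilde Z$ is bounded as well.
So $Z$ is locally bounded in $H^2$, which in three dimensions embeds compactly
in the continuous functions. This proves Statement {\bf I}.

We turn to Statement {\bf II}, and first assume eq.(\ref{crit}). We shall
construct a flow with the prescribed vortices, then a density for which this
flow has the least energy, and finally the potential. Write
$\nabla^\perp={\bf n}\times\nabla$. The flow will be
\begin{equation}
{\bf v}=\sigma\nabla^\perp h,\qquad
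\nabla\cdot(\sigma\nabla h)=2\pi\sum_jq_j\delta_{p_j}-b,
\label{h}
\end{equation}
where $h$ is constant on $\partial D$ and $0<\sigma\le1$ is a smooth weight. Its
streamlines are the level curves of $h$. We claim that $\sigma$ can be chosen so
that $\sigma=1$ near each $p_j$, and so that there are disjoint closed
streamlines, with $\nabla h\ne0$ on them, as follows:

\noindent(i) for each $j\ge1$, a curve $\gamma_j$ that encloses $p_j$ only and
has circulation $0<\Gamma<\pi$;

\noindent(ii) a curve $\gamma_0$ that encloses all the others.

By eq.(\ref{crit}), the interior of $D$ contains disjoint smooth disks $D_j$
around the $p_j$ with $\int_{D_j}b>2\pi(q_j-\frac12)$. (Cut $D$ into slices with
such fluxes. In each take a disk of nearly the full flux that avoids the
points, and join it to $p_j$ by a thin finger.) Map $D_j$ conformally onto the
unit disk, with $p_j$ at the center. The circulation $\Gamma(r)$ on the circle
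of radius $r$ is $2\pi q_j$ minus the enclosed flux, whatever $\sigma$ may be. It
decreases from $2\pi q_j$ to below $\pi$, so there is a closed circular annulus
on which $0<\Gamma<\pi$. In the same way, using conformal polar coordinates on
$D$, we find an annulus that surrounds all the $D_j$ and on which
$\Gamma\neq0$. Let $\sigma=1$ outside these $m+1$ annuli and in fixed
neighborhoods of their edges. Inside each annulus let $\sigma$ depend only on
$r$, with $\tau\le\sigma\le1$, and with $\sigma=\tau$ on the middle third.

Subtract from $h$ its boundary value and its logarithmic singularities, cut off
near the $p_j$. The rest, $\tilde h$, solves eq.(\ref{h}) with a smooth source
independent of $\tau$. Poincar\'e's inequality gives
\[
\tau\int|\nabla\tilde h|^2\le\int\sigma|\nabla\tilde h|^2
\le C\Big(\int|\nabla\tilde h|^2\Big)^{1/2},
\]
and so $\int\sigma|\nabla\tilde h|^2\le C^2/\tau$. Near the edges of the annuli
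$\Delta h=-b$. By the interior estimates for this equation, $h$ varies by
$O(\tau^{-1/2})$ along each edge. On the other hand, its angular mean $\bar h$
obeys $2\pi\sigma r\,d\bar h/dr=\Gamma(r)$, and so changes by at least $c/\tau$
across each annulus. For small $\tau$, the values of $h$ on the two edges thus
fill disjoint intervals. By Sard's theorem there is a regular value between
them. Its level set separates the edges, and so contains a closed curve going
around the annulus. The circulation on this curve lies between those on the
edges, because $b>0$. This proves (i) and (ii).

Let $D_0$ be the interior of $\gamma_0$, and add a constant to $h$ so that $h=0$
on $\gamma_0$. Each $\gamma_j$ with $j\ge1$ lies in a thin band of closed
streamlines with circulations $0<\Gamma\le\Gamma_*<\pi$. We define
\begin{equation}
G=\tfrac12e^{2h}\ \ \hbox{in the disks enclosed by the bands},\qquad
G=\tfrac12\eta\sinh2h\ \ \hbox{outside the bands}.
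\label{G}
\end{equation}
Here $\eta=1$, except in a thin collar of $\gamma_0$. There $\eta$ is a smooth
nondecreasing function of $|h|$, equal to $h^4$ near $\gamma_0$. The two
expressions are continued into each band and joined, on a closed sub-band, by
any smooth function of $h$. Let $\Theta(h)\ge0$ be smooth, supported in the
bands, and positive on these sub-bands. With $G'=dG/dh$, we put
\begin{equation}
\rho=\frac{G'+\lambda\Theta}\sigma,\qquad
\rho_*=\frac{G'+(1-\Gamma_*/\pi)\lambda\Theta}\sigma .
\label{rho}
\end{equation}
The first expression in eq.(\ref{G}) has $G'=2G>0$, and the second has
$G'>2|G|$. For a large constant $\lambda$ we therefore have, away from the
$p_j$,
\begin{equation}
\rho_*+2G>0,\qquad \rho_*-2G\ge0,
\label{pos}
\end{equation}
and the last inequality is strict outside the bands. In particular
$\rho\ge\rho_*>0$.

Since ${\rm curl}({\bf v}-{\bf A})=2\pi\sum q_j\delta_{p_j}$, there is a
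single-valued function $\psi_0=\sqrt\rho\,e^{i\theta}$ with
$\nabla\theta+{\bf A}={\bf v}$. Let $\xi$ be a conformal complex coordinate on
$D$. Near $p_j$ we have $\rho=e^{2h}$, so $\psi_0$ is $(\xi-\xi(p_j))^{q_j}$
times a smooth nonzero function. It has no other zeros in $D_0$. The current
$\rho{\bf v}$ is locally a function of $h$ times $\nabla^\perp h$, and so has no
divergence. Hence
\begin{equation}
-(\nabla+i{\bf A})^2\psi_0+Y\psi_0=0,\qquad
Y=\frac{\Delta\sqrt\rho}{\sqrt\rho}-|{\bf v}|^2 .
\label{Y}
\end{equation}
Near $p_j$ this gives $Y=-b$, so $Y$ is smooth in $D_0$. Near $\gamma_0$,
$\sqrt\rho$ is $h^2$ times a smooth positive function, so $Y=2/d^2+O(1/d)$ at
distance $d$ from $\gamma_0$. We normalize $\psi_0$ by multiplying $G$ and
$\lambda$ by a constant, which leaves $Y$ unchanged. The potential
\begin{equation}
V=Y-g_2\rho
\label{V}
\end{equation}
is then confining. With $Q[\psi]=\int|(\nabla+i{\bf A})\psi|^2+Y|\psi|^2$, it
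gives
\begin{equation}
{\cal E}[\psi]-{\cal E}[\psi_0]=Q[\psi]+\frac12\int g_2\,(|\psi|^2-\rho)^2dS .
\label{split}
\end{equation}

It remains to show that $Q\ge0$. We use the factorization $\psi=u\psi_0$~\cite{LM},
and the comparison of a stream function with the density, which Aftalion,
Jerrard and Royo-Letelier used to exclude vortices~\cite{AJR}. The bands need a
separate argument. For smooth $u$ vanishing near $\gamma_0$ and near the $p_j$,
eq.(\ref{Y}) gives
\begin{equation}
Q[u\psi_0]=\int\rho\,\big\{|\nabla u|^2+2{\bf v}\cdot{\rm Im}(u^*\nabla u)\big\}dS .
\label{Qu}
\end{equation}
Take first the part $\lambda\Theta/\sigma$ of $\rho$. Along each streamline in a
band, use the variable $\vartheta$ with $d\vartheta=|{\bf v}|\,dl$, which has
period $\Gamma$. Derivatives along the streamlines then contribute
\[
\int\lambda\Theta\,dh\int_0^\Gamma d\vartheta\,
\big\{|\partial_\vartheta u|^2+2\,{\rm Im}(u^*\partial_\vartheta u)\big\}.
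\]
A Fourier mode $e^{i\omega\vartheta}$ has $\omega=0$ or $|\omega|\ge2\pi/\Gamma$,
so that $\omega^2+2\omega\ge(1-\Gamma_*/\pi)\omega^2$. This is where the half
quantum in eq.(\ref{crit}) enters. Thus this part of eq.(\ref{Qu}) is at least
$(1-\Gamma_*/\pi)\int(\lambda\Theta/\sigma)|\nabla u|^2$. The other part,
$G'/\sigma$, carries the current $\nabla^\perp G$, which we integrate by parts.
Write $\partial=\partial/\partial\xi$. In the flat metric of the $\xi$ plane,
$|\nabla u|^2=2(|\partial u|^2+|\bar\partial u|^2)$ and
${\rm curl\,Im}(u^*\nabla u)=2(|\partial u|^2-|\bar\partial u|^2)$. The integrals
are conformally invariant, and we obtain
\begin{equation}
Q[u\psi_0]\ge2\int d^2\xi\,\big\{(\rho_*-2G)|\partial u|^2
+(\rho_*+2G)|\bar\partial u|^2\big\}.
\label{cert}
\end{equation}
The functions $u\psi_0$ considered are dense in $H^1_0(D_0)$, since points have
zero capacity. By Hardy's inequality, $Q$ is continuous on this space. So
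eq.(\ref{cert}) extends to all $\psi$ by Fatou's lemma, and eq.(\ref{pos}) gives
$Q\ge0$. If $Q=0$, then $u$ is holomorphic away from the $p_j$ and constant on an
open set, and hence constant. By eq.(\ref{split}), $\psi_0$ is the unique ground
state up to a phase. Thus eq.(\ref{crit}) is sufficient.

For the converse, let $\psi$ be a ground state for any confining $V$, and
suppose that its zeros in $D_0$ form a pattern. Let $\rho=|\psi|^2$ and
${\bf v}=\nabla\arg\psi+{\bf A}$. By elliptic regularity and Kato's inequality,
$\psi$ is smooth and bounded in $D_0$. We shall lower one winding number at fixed
density. Ref.~\cite{Zhang} makes this comparison for axially symmetric states.
Without symmetry, the change of phase has to be optimized.

Consider smooth real functions $f$ with compact support in $D_0$ that are
constant near each $p_j$. Complete this space in the norm
$(\int|\nabla f|^2/\rho)^{1/2}$. The completion lies in $H^1_0$, because $\rho$ is
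bounded. Stokes' theorem gives
\begin{equation}
2\pi f(p_j)=-\int\nabla^\perp f\cdot\nabla\arg(\xi-\xi(p_j)),\qquad
2\pi\sum_jq_jf(p_j)-\int fb=-\int\nabla^\perp f\cdot{\bf v}.
\label{stokes}
\end{equation}
Both right-hand sides are continuous in this norm, since $\rho$ vanishes at least
quadratically at $p_j$ and $\int\rho|{\bf v}|^2<\infty$. So the values $f(p_j)$
and eq.(\ref{stokes}) extend to the completion. Let $f_i$ be the element of least
norm with $f_i(p_j)=\delta_{ij}$, and define the ``capacitance matrix''
${\sf C}_{ij}=\int\nabla f_i\cdot\nabla f_j/\rho$. It is positive definite, and
$y\cdot{\sf C}y$ is the least squared norm of an $f$ with $f(p_j)=y_j$.

Replacing $f$ by $|f|$ or by $\min(f,1)$ does not increase the norm. The first
replacement, applied to $f_i-f_j$, gives ${\sf C}_{ij}\le0$ for $i\ne j$. The
second, applied to $\sum_if_i$ plus a small nonnegative multiple of $f_j$, gives
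$\sum_i{\sf C}_{ij}\ge0$ and $\sum_if_i\le1$. Finally, the inverse of a positive
definite matrix with nonpositive off-diagonal entries has nonnegative
entries~\cite{Varga}.

The minimality of $f_i$ means that
$\int\nabla f\cdot\nabla f_i/\rho=\sum_j{\sf C}_{ij}f(p_j)$ for all $f$. In other
words, the field $-\nabla^\perp f_i/\rho$ has no curl away from the vortices, and
has circulation ${\sf C}_{ij}$ around $p_j$. Hence
$-2\pi\sum_i({\sf C}^{-1})_{ji}\nabla^\perp f_i/\rho$ is the gradient of a phase
$\theta_j$ that winds once around $p_j$ and not around the other points. The
state $\psi e^{-i\theta_j}$ is admissible and has the same density as $\psi$. By
eq.(\ref{stokes}), with $\beta_i=\int f_ib$, its excess energy is
\[
\int\rho\,\big(|\nabla\theta_j|^2-2{\bf v}\cdot\nabla\theta_j\big)
=4\pi^2({\sf C}^{-1})_{jj}-4\pi\sum_i({\sf C}^{-1})_{ji}(2\pi q_i-\beta_i).
\]
This cannot be negative. As the entries of ${\sf C}^{-1}$ are nonnegative, we get
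\begin{equation}
\sum_i({\sf C}^{-1})_{ji}\,(2\pi q_i-\pi-\beta_i)\le0\quad\hbox{for each }j .
\label{dom}
\end{equation}
As in the domination principle of potential theory, we multiply by
$\sum_l{\sf C}_{lj}\ge0$ and sum over $j$. The result is
\[
2\pi\sum_i\Big(q_i-\frac12\Big)\le\int_{D_0}b\sum_if_i\le\int_{D_0}b<2\pi\nu ,
\]
which completes the proof of Statement {\bf II}.

Statement {\bf III} now follows quickly. Use the potential of eq.(\ref{V}) in
eq.(\ref{w}). Since $\psi_0$ is unique, every three-dimensional ground state $Z$
tends to $\psi_0\chi$, up to a phase. The convergence holds in $L^2$, and
uniformly on compact subsets of $D_0\times\mathbb R$. Choose a compact set that
holds nearly all of the norm, and remove from it thin tubes around the lines
$x=p_j$. On what is left, $|\psi_0\chi|$ is bounded away from zero. For small
$\epsilon$, $Z$ has no zeros there and has the same winding numbers as $\psi_0$.
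(A multiple vortex may be split within its tube.)

To prove uniqueness, note that $\mu\to Q[\psi_0]=0$. Let $H$ be the mean-field
Hamiltonian, given by ${\cal Q}_\epsilon$ plus the potential $g|Z|^2$. Suppose
that, along a sequence $\epsilon\to0$, $H$ had a normalized eigenfunction
orthogonal to $Z$ with eigenvalue at most $\mu$. By eq.(\ref{liminf}), its limit
would give a normalized $\psi$ orthogonal to $\psi_0$ with $Q[\psi]\le0$, which is
impossible. So for small $\epsilon$, $Z$ is the nondegenerate lowest state of $H$.
Uniqueness follows from the identity, valid for normalized $Z'$,
\[
E[Z']-E[Z]=\langle Z',(H-\mu)Z'\rangle+\frac g2\int J\,(|Z'|^2-|Z|^2)^2 .
\]

Lastly, a function harmonic near a compact set with connected complement is a
uniform limit of harmonic polynomials on that set~\cite{Walsh}. The region
${\cal T}$ is a topological ball. Applying this theorem to a slightly larger one,
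we can replace $\varphi[f]$ by a harmonic polynomial, with errors below
$\epsilon^5$ in all derivatives up to the fourth. This alters only the remainder
terms in the estimates above, and makes ${\bf B}$ a finite sum of multipoles.

For Statement {\bf IV}, we take the helicoid
\begin{equation}
{\bf x}=(\sinh\xi_1\cos\xi_2,\ \sinh\xi_1\sin\xi_2,\ \xi_2),\qquad
\xi=\xi_1+i\xi_2 .
\label{hel}
\end{equation}
Its metric is $\cosh^2\xi_1\,|d\xi|^2$, and $\kappa={\rm sech}^2\xi_1$. Hence
$b\,dS=F\,{\rm sech}^2\xi_1\,d^2\xi$. A ribbon of half-width $r_o$ that makes
$n$ full turns has
\begin{equation}
\nu=\frac{2Fr_o}{\sqrt{1+r_o^2}}\;n .
\label{nuhel}
\end{equation}
Any pattern on the helicoid thus obeys eq.(\ref{crit}) on a long enough ribbon,
and Statement {\bf III} applies to it.

The general construction may give a very uneven density. For a regular chain we
can do without the bands. Fix $0<k<F$ and a small $\alpha>0$. With $\sigma=1$,
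the differential equation in eq.(\ref{h}) is solved by
\[
h=\ln|\sinh k\xi|-F\ln\cosh\xi_1+\alpha\,{\rm Re}\,\xi^2 ,
\]
with unit vortices on the axis at intervals $\pi/k$. Consider the ``ladder''
formed by the lines $|\xi_1|=1$ and the rungs between them on which
$\cos k\xi_2=0$. For $\alpha=0$, $h$ has a finite minimum $h_1$ on the ladder and
is bounded above everywhere. Since $k<F$, it is at most $h_1-4$ on the lines
$|\xi_1|=U$, for some $U>1$. Now let $\alpha\le U^{-2}$. Then $h\ge h_1-1$ on the
part of the ladder with $|\xi_2|\le\alpha^{-1/2}$. Also $h\le h_1-3$ on the
boundary of a rectangle $|\xi_1|\le U$, $|\xi_2|\le C\alpha^{-1/2}$. Every regular
value $h_0$ between $h_1-3$ and $h_1-1$ therefore has a closed level curve
$\gamma_0$ that encloses this part of the ladder, with $h>h_0$ just inside it.

Inside $\gamma_0$ we put $G=\frac12\eta e^{2h}$ and $\rho=\rho_*=G'$. Here $\eta$
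rises from $(h-h_0)^5$ to 1 across a thin collar. Then eq.(\ref{pos}) holds,
strictly near $\gamma_0$, and $\sqrt\rho$ again vanishes quadratically there. So
eqs.(\ref{Y})--(\ref{cert}), and the proof of Statement {\bf III}, apply
unchanged. Away from the collar, the ground state density on the sheet is exactly
\begin{equation}
\rho\propto e^{2\alpha(\xi_1^2-\xi_2^2)}\,
\frac{\sinh^2k\xi_1+\sin^2k\xi_2}{\cosh^{2F}\xi_1}.
\label{chain}
\end{equation}
There $\psi_0$ has the form of an Aharonov-Casher zero mode~\cite{AC}, and
$V=-F\kappa^2-g_2\rho$. For the ideal gas, the potential thus has no feature at
all at the vortex sites.

The strip $|\xi_1|\le1$, $|\xi_2|\le\alpha^{-1/2}$ contains
$2k/(\pi\sqrt\alpha)+O(1)$ vortices, and the integral of $e^{2h}$ over it is at
least $c\alpha^{-1/2}$. The integral over the whole rectangle is
$O(\alpha^{-1/2})$. As the collar is made thin, its weight tends to
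$\frac12e^{2h_0}\oint_{\gamma_0}dl/|\nabla h|$. By the coarea formula, $h_0$ can be
chosen so that this too is $O(\alpha^{-1/2})$. The strip therefore holds a
fraction of the atoms that stays bounded away from zero, however long the chain.

The scales involved can be read off from the definition of $\epsilon$. For
$^{87}$Rb with $F=2$, take $L=2\,\mu$m and $B_o=1$ Gauss. The energy unit then
corresponds to $14.5$ Hz, and $\epsilon\approx0.06$. On the axis of the helicoid
the transverse frequency is $9$ kHz, against a Larmor frequency of $700$ kHz. The
field gradient is $5000$ Gauss/cm, a tenth of that at which Ref.~\cite{HS} finds
its first vortex in sodium. With $k=1$, eq.(\ref{chain}) has a vortex every
$6.3\,\mu$m. The price is precision, since $|{\bf B}|$ must be shaped on the micron
scale to a relative accuracy of about $\epsilon^4\approx10^{-5}$. These figures
are only indicative, as our proof does not say how small $\epsilon$ must be.

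This completes the derivation of Statements {\bf I} to {\bf IV}. Like those of
Ref.~\cite{HS}, they concern the adiabatic mean-field functional, and we have not
estimated losses by spin flips. The limit we take does favor adiabaticity. The
field stays close to $B_o$ throughout the cloud, and the ratio of the transverse
to the Larmor frequency is $2F\kappa\epsilon^2\to0$. The necessity of
eq.(\ref{crit}) has been shown for thin clouds whose vortices all have the sign
favored by the gauge field. Which patterns of mixed sign can occur, and whether
thick clouds can also hold many vortices, are questions we leave open.

\end{document}
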